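\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Massive fermionic field perturbations of three-dimensional Lifshitz black holes in conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the scattering problem for a Dirac field of arbitrary mass and angular momentum on the $z=0$ Lifshitz black hole of three-dimensional conformal gravity and on its rotating extension. The inverse transmission amplitude is a ratio of Gamma functions times an explicit, absolutely convergent series, which equals one in the known massless case. We prove mode stability for every mass. For the static black hole we determine all highly damped quasinormal modes, and show that a mass adds a third tower to the two massless ones. We also prove that any nonzero mass produces, at each large angular momentum, a quasibound state with exponentially small damping, although the geometry has no stable circular orbits. Its binding energy and width are found explicitly. Finally, we discuss the area spectrum and obtain the exact greybody factor.
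\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In three dimensions, the gravitational Chern-Simons term of topologically massive gravity \cite{DJT} defines by itself a conformally invariant theory. Its vacuum solutions are locally conformally flat, and yet they include black holes \cite{OTT}. One of them, found by Catal\'an and V\'asquez \cite{CV}, approaches a Lifshitz spacetime \cite{KLM} with dynamical exponent $z=0$.

The response of a black hole to a probe field is encoded in its quasinormal modes (QNMs), their frequencies (QNFs) and its greybody factors \cite{KZrev}. Gonz\'alez, V\'asquez and Villalobos \cite{GVV} computed these quantities for a massless fermion on the $z=0$ black hole. For horizon radius $r_+$ and angular momentum $\kappa$ they found
\begin{equation}\label{old}
\omega=\pm\frac{\kappa}{2r_+}-i\Big(n+\frac12\Big)~,\qquad n=0,1,2,\dots~,
\end{equation}
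so that every mode is damped at a rate of at least $1/2$. The area spectrum derived from (\ref{old}) agrees with the scalar one \cite{Fernando}, which led them to suggest that it is independent of the probe.

The purpose of this work is to remove the restriction to zero mass. When the mass $m$ and $\kappa$ are both nonzero, the radial system has four singular points and the hypergeometric reduction of \cite{GVV} no longer applies. Our main result is the exact formula (\ref{main}) for the function whose zeros are the QNFs. It holds for every mass, angular momentum and rotation parameter. For the static black hole it implies two qualitative changes to (\ref{old}). First, there are three towers of QNMs, Eqs.~(\ref{towerpm}) and (\ref{tower0}), and they contain all but finitely many modes. Second, the damping rate has no positive lower bound: there are quasibound states, Eq.~(\ref{bound}), whose widths fall off as $\kappa^{-2}e^{-\pi|\kappa|/r_+}$.

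The closest work after \cite{GVV} is that of Naderi and Rezaei-Aghdam \cite{NR}, who revisited this black hole with Heun functions. Their method relies on Weyl invariance and is limited to $m=0$. For other Lifshitz black holes \cite{CCGV,LO} and for new type black holes \cite{GV}, exact Dirac QNFs were obtained when either the mass or the angular eigenvalue vanishes, while the $z=3$ black hole was treated numerically \cite{COP}. We know of no earlier exact treatment of a Lifshitz black hole ($z\neq1$) with both nonzero. In four dimensions, massive fermions are known to have a fine structure \cite{KZ}, and also quasibound states held by the long-range attraction \cite{Lasenby,DD}, which is absent here. Fractional powers of the overtone number are familiar from the Schwarzschild spectrum \cite{Nollert}. High Dirac overtones of AdS black branes were recently studied in \cite{LX}, with mass and momentum switched on separately.

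We use several known tools. Reading a connection coefficient from the late terms of a Frobenius series is the method of Sch\"afke and Schmidt \cite{SS}. Lisovyy and Naidiuk \cite{LN} used it to expand Heun connection coefficients in the position of a singular point, and three-term recurrences for QNMs go back to Leaver \cite{Leaver}. What is specific to our problem is a recurrence whose middle term is proportional to $m\kappa$ and is absolutely summable after normalization. This gives control of the limits of high overtone and large angular momentum.

Section II presents the backgrounds. In Sec.~III we prove stability and derive the QNMs, the quasibound states, the area spectrum and the absorption cross section. Section IV contains our final remarks.

\section{Static and rotating Lifshitz black holes in three-dimensional conformal gravity}

The vacuum equations of the theory state that the Cotton tensor vanishes. With the Lifshitz length set to one, we consider
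\begin{equation}\label{metric}
ds^2=-f(r)\,(dt+a\,d\phi)^2+\frac{dr^2}{r^2f(r)}+r^2d\phi^2~,\qquad f(r)=1-\frac{r_+^2}{r^2}~,
\end{equation}
where $\phi$ has period $2\pi$ at fixed $t$. For $a=0$ this is the black hole of \cite{CV}, which has temperature $1/2\pi$, mass $\mathcal M=r_+$ and horizon area $\mathcal A=2\pi r_+$ \cite{Fernando,GVV}.

For $a\neq0$ the substitution $\tilde t=t+a\phi$ shows that (\ref{metric}) is locally the static metric, so it also solves the field equations. The substitution is not defined globally, as in the usual construction of rotating three-dimensional black holes \cite{MTZ}. The minimum of $r^2/f$ outside the horizon is $4r_+^2$. Hence the $\phi$ circles are spacelike throughout the exterior exactly when
\begin{equation}\label{abound}
|a|<2r_+~,
\end{equation}
which we assume.

\section{Fermionic perturbations}

We consider a probe field obeying $(\gamma^\mu\nabla_\mu-m)\Psi=0$. In the conventions of \cite{GVV}, the flat gamma matrices are $(i\sigma^2,\sigma^1,\sigma^3)$ and the vielbein is $e^0=\sqrt f\,d\tilde t$, $e^1=dr/(r\sqrt f)$, $e^2=r\,d\phi$. The ansatz
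\begin{equation}
\Psi=\frac{e^{-i\omega t+i\kappa\phi}}{r^{1/2}f^{1/4}}\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}
\end{equation}
removes the spin connection. We use only that $\kappa$ is real, so both spin structures are covered. Defining
\begin{equation}
s=-i\omega~,\qquad k=\frac{\kappa+a\omega}{r_+}~,\qquad y=\frac1u=\frac r{r_+}~,\qquad x=\frac12\ln(y^2-1)~,
\end{equation}
we obtain
\begin{equation}\label{system}
\partial_x\psi_1=s\psi_1+(M+iW)\psi_2~,\qquad \partial_x\psi_2=-s\psi_2+(M-iW)\psi_1~,
\end{equation}
where $M=m\sqrt f$ and $W=ku\sqrt f=k/(2\cosh x)$. Changing the sign of $\psi_2$ reverses the signs of both $m$ and $k$, so we take $m\geq0$. For $a=0$, complex conjugation gives the symmetry $(k,\omega)\to(-k,-\bar\omega)$.

At infinity the solutions behave as $e^{\mp\nu x}$ with $\nu^2=m^2-\omega^2$. Both sheets of this square root are described by the single variable $\lambda=\nu+s$:
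\begin{equation}
\mu=\frac{m^2}{\lambda}~,\qquad s=\frac{\lambda-\mu}2~,\qquad \nu=\frac{\lambda+\mu}2~.
\end{equation}
The physical region, where $\im\omega\geq0$ and $e^{-\nu x}$ is decaying or outgoing, is $\re\lambda\geq0$, $|\lambda|\geq m$. It borders on two regions with $\im\omega<0$. Crossing the real axis at $|\omega|>m$ leads to $\re\lambda<0$, $|\lambda|>m$, where the QNMs lie. Crossing it at $|\omega|<m$ leads to $\re\lambda>0$, $|\lambda|<m$. There $\re\nu>0$, and the modes are quasibound states.

With $\psi_1=e^{sx}A(y)$ and $\psi_2=e^{(s+1)x}B(y)$, Eqs.~(\ref{system}) become
\begin{equation}\label{AB}
A'=\Big(m+\frac{ik}y\Big)B~,\qquad (y^2-1)B'+(2s+1)yB=\Big(m-\frac{ik}y\Big)A~,
\end{equation}
with regular singular points at $y=0,\pm1,\infty$. Let $\psi^H$ and $\psi^\infty$ be the Frobenius solutions at $y=1$ and $y=\infty$ normalized by
\begin{equation}\label{jost}
\psi^H=e^{sx}\left[\begin{pmatrix}1\\0\end{pmatrix}+O(e^{x})\right]~,\qquad
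\psi^\infty=e^{-\nu x}\left[\begin{pmatrix}-m/\lambda\\1\end{pmatrix}+O(e^{-x})\right]~.
\end{equation}
The first is ingoing at the horizon, and has $A$ and $B$ analytic at $y=1$. Since (\ref{system}) is traceless, the Wronskian
\begin{equation}
F(\lambda)=\psi_1^H\psi_2^\infty-\psi_2^H\psi_1^\infty
\end{equation}
does not depend on $x$. The recurrences for the two Frobenius series have the denominators $2s+1+2j$ ($j\geq0$) and $j(j+2\nu)$ ($j\geq1$), respectively. Therefore
\begin{equation}\label{holo}
\frac{F(\lambda)}{\Gamma(s+\frac12)\,\Gamma(1+2\nu)}\quad\text{is holomorphic for }\lambda\neq0~.
\end{equation}
By a mode we mean a zero of $F$ at which both Gamma functions in (\ref{holo}) are finite. At such a point the two solutions (\ref{jost}) exist and are proportional.

\subsection{Stability analysis}

From (\ref{system}), the inward flux $\mathcal F=|\psi_1|^2-|\psi_2|^2$ satisfies
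\begin{equation}
\partial_x\mathcal F=2\im\omega\,|\psi|^2-4\im W\,\re(\psi_1\bar\psi_2)~.
\end{equation}
For $\im\omega\geq0$ we have $|\im W|\leq|a|\im\omega/(2r_+)$, and thus
\begin{equation}
\partial_x\mathcal F\geq2\im\omega\Big(1-\frac{|a|}{2r_+}\Big)|\psi|^2~.
\end{equation}
If $\im\omega>0$, the flux of $\psi^H$ starts from zero at the horizon and increases strictly. If $\omega$ is real, it equals one everywhere. In contrast, in the physical region the flux of $\psi^\infty$ tends at infinity to zero if $\re\nu>0$, and to $m^2/|\lambda|^2-1\leq0$ if $\re\nu=0$. The two solutions cannot be proportional, so
\begin{equation}\label{stable}
F(\lambda)\neq0\qquad\text{for }\re\lambda\geq0~,\ |\lambda|\geq m~.
\end{equation}
Thus, for every $m$ and $\kappa$ and every $a$ in the range (\ref{abound}), there are no growing modes and no real-frequency modes, including at the thresholds $\omega=\pm m$.

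\subsection{Quasinormal modes}

\subsubsection{Exact quantization condition}

We shall use the function
\begin{equation}\label{g}
g(z)=\frac{\Gamma(\frac z2)}{\Gamma(\frac{z+1}2)}~,\qquad g(z)g(z+1)=\frac2z~,\qquad g(z)=\cot\Big(\frac{\pi z}2\Big)g(1-z)~.
\end{equation}
Its poles are at $z=-2l$, $l=0,1,\dots$, with residues $2g(2l+1)/\pi$. Stirling's formula gives $g(z)=(2/z)^{1/2}(1+O(1/z))$ in any closed sector that excludes the negative axis. Together with the last identity in (\ref{g}), this yields
\begin{equation}\label{gbound}
|g(z)|\leq C_\delta(1+|z|)^{-1/2}
\end{equation}
whenever $z$ is at a distance of at least $\delta$ from the poles.

Take first $k$ real and $\lambda$ in the interior of the physical region. Throughout, $p$ stands for $\lambda+j$. We expand $\psi^\infty$ as $A=\sum_{j\geq0}A_jy^{-p}$ and $B=\sum_{j\geq0}B_jy^{-p-1}$, with $A_0=-m/\lambda$ and $B_0=1$. These series converge for $y>1$, and (\ref{AB}) gives
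\begin{equation}
pA_j+mB_j=-ikB_{j-1}~,\qquad mA_j+(\mu+j)B_j=ikA_{j-1}+(p-1)B_{j-2}~.
\end{equation}
Eliminating $A_j$ and $A_{j-1}$, and using $p(\mu+j)-m^2=j(j+2\nu)$, we find
\begin{equation}\label{rec}
\frac{j(j+2\nu)}{p}B_j=-\frac{ikm}{p(p-1)}B_{j-1}+\frac{(p-1)^2+k^2}{p-1}B_{j-2}~,\qquad j\geq1~.
\end{equation}
Without its middle term, this recurrence is solved by
\begin{equation}
d_j=\frac{\Gamma(\frac{p+1+ik}2)\Gamma(\frac{p+1-ik}2)}{g(p+1)\,\Gamma(\frac j2+1)\,\Gamma(\frac j2+\nu+1)}=\Big(\frac j2\Big)^{s-1/2}\big(1+O(1/j)\big)~.
\end{equation}
We therefore set $B_j=c_jd_j/d_0$. Since
\[
\frac{d_{j-1}}{d_j}=\frac{j(j+2\nu)}4\,g(j)\,g(j+2\nu)\,g(p+ik)\,g(p-ik)\,\frac{g(p+1)}{g(p)}~,
\]
Eq.~(\ref{rec}) takes the form
\begin{equation}\label{cont}
c_j=c_{j-2}+\epsilon_jc_{j-1}~,\qquad c_{-1}=0~,\quad c_0=1~,
\end{equation}
where
\begin{equation}\label{eps}
\epsilon_j=-\frac{ikm}8\,g(j)\,g(j+2\nu)\,g(p+1)\,g(p-1)\,g(p+ik)\,g(p-ik)~.
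\end{equation}
In particular $\epsilon_j=O(j^{-3})$, so $E=\sum_j|\epsilon_j|$ is finite.

By induction, $c_j$ is the sum of the products $\epsilon_{j_1}\cdots\epsilon_{j_l}$ over all chains $1\leq j_1<\dots<j_l\leq j$ with $j_i\equiv i$ and $l\equiv j$ modulo 2. As in the Stern-Stolz theorem on continued fractions, the even and odd subsequences then have limits $c_{\rm e}$ and $c_{\rm o}$. Their sum is
\begin{equation}\label{D}
D=c_{\rm e}+c_{\rm o}=1+\sum_{l=1}^\infty\ \sum_{\substack{1\leq j_1<\dots<j_l\\ j_i\equiv i\ ({\rm mod}\ 2)}}\epsilon_{j_1}\cdots\epsilon_{j_l}~.
\end{equation}
The $l$th term is bounded by $E^l/l!$. So the series converges absolutely however large $km$ is, and
\begin{equation}\label{Dbound}
\Big|D-1-\sum_{j\ \rm odd}\epsilon_j\Big|\leq e^E-1-E~.
\end{equation}

It remains to evaluate the Wronskian at the horizon. For $\re s>0$ we have $\sum_{l\geq1} l^{s-1/2}u^{2l}\sim\Gamma(s+\frac12)(1-u^2)^{-s-1/2}$ as $u\to1$, while coefficients of size $o(l^{\re s-1/2})$ contribute $o((1-u)^{-\re s-1/2})$. Applying this to the even and odd parts of the series for $B$ gives
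\[
\lim_{y\to1}(y^2-1)^{s+1/2}B^\infty=\Gamma(s+\tfrac12)\,D/d_0~.
\]
Integrating the first equation in (\ref{AB}) shows that $(y^2-1)^{s+1/2}A^\infty\to0$. Since $F=(y^2-1)^{s+1/2}(A^HB^\infty-B^HA^\infty)$ and $A^H(1)=1$, we arrive at
\begin{equation}\label{main}
\boxed{\;F=F_0\,D~,\qquad F_0=\frac{\Gamma(s+\frac12)\,\Gamma(\nu+1)\,\Gamma(\frac{\lambda+1}2)}{\Gamma(\frac\lambda2+1)\,\Gamma(\frac{\lambda+1+ik}2)\,\Gamma(\frac{\lambda+1-ik}2)}\;}
\end{equation}
On compact sets of $(\lambda,k)$ with $\lambda\neq0$, all but finitely many $\epsilon_j$ are holomorphic and uniformly $O(j^{-3})$. Hence $D$ is meromorphic, and (\ref{main}) extends to all $\lambda\neq0$ and all complex $k$. The exact quantization condition, with or without rotation, is $F_0D=0$.

If $km=0$, then $D=1$. For $m=0$ we have $\lambda=2s=2\nu$ and
\begin{equation}\label{massless}
F=\frac{\Gamma(s+\frac12)^2}{\Gamma(s+\frac{1+ik}2)\Gamma(s+\frac{1-ik}2)}~,\qquad
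\omega=\frac{\pm\kappa-ir_+(2n+1)}{2r_+\mp a}\quad(\kappa\neq0)~.
\end{equation}
This extends (\ref{old}) to the rotating black hole. There are no other massless modes in the sense defined above, so the third tower found below is unrelated to the additional massless families reported in \cite{NR}. For $a=\kappa=0$ and $m>0$, the duplication formula gives
\begin{equation}\label{swave}
F=\frac{2^\lambda\,\Gamma(s+\frac12)\Gamma(\nu+1)}{\sqrt\pi\,\Gamma(\lambda+1)}~,\qquad \omega=-\frac i2\Big(n-\frac{m^2}n\Big)~,
\end{equation}
where $n>m$ is any integer for which $m^2/n$ is not an integer.

From now on we set $a=0$, and we take $m>0$ and $k=\kappa/r_+\neq0$ unless stated otherwise. We write $\theta=\pi k/2$.

\subsubsection{High overtones}

Fix $m$ and $k$. Draw discs of a fixed radius $\delta<\frac14\min(1,|k|)$ around the points $\lambda=-N$ and $\lambda=-N\pm ik$, $N=1,2,\dots$. Let $|\lambda|$ be large and $\lambda$ outside the open discs. Since $j+2\nu=p+\mu$ and $\mu$ is small, (\ref{gbound}) gives
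\[
|\epsilon_j|\leq Cj^{-1/2}(1+|p|)^{-5/2}~.
\]
Splitting the sum at $j=|\lambda|/2$, we get $E=O(|\lambda|^{-1/2})$. Thus $D\to1$, and $F$ has no large zeros outside the discs.

Next, let $\lambda$ lie on the boundary of a disc with $N=2n$ or $N=2n+1$. For $|p|\leq n$ we have $g(j)=n^{-1/2}[1+O((1+|p|)/n)]$. Cauchy's estimate gives $g(p+\mu)=g(p)+O(n^{-1}(1+|p|)^{-1/2})$, and the terms with $|p|>n$ contribute $O(n^{-2})$. Then (\ref{Dbound}) yields
\begin{equation}\label{DS}
D=1-\frac{ikm}{8\sqrt n}\sum_{w\in\frac{\lambda+1}2+\mathbb Z}
\frac{\Gamma(w-\frac12)\Gamma(w+\frac{ik}2)\Gamma(w-\frac{ik}2)}{\Gamma(w+1)\Gamma(w+\frac{1-ik}2)\Gamma(w+\frac{1+ik}2)}+O(1/n)~,
\end{equation}
where $w=p/2$. This bilateral series is well poised, and it is summed by the ${}_3H_3$ case of Dougall's theorem \cite{Slater}. For $\re(1+3\beta-b_1-b_2-b_3)>0$, that theorem states
\begin{equation}
\sum_{l\in\mathbb Z}\prod_{i=1}^3\frac{\Gamma(b_i+l)}{\Gamma(1+2\beta-b_i+l)}
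=\frac{\pi^3\cos(\pi\beta)\,\Gamma(1+3\beta-b_1-b_2-b_3)}{\prod_i\sin(\pi b_i)\Gamma(1+\beta-b_i)\ \prod_{i<j}\Gamma(1+2\beta-b_i-b_j)}~.
\end{equation}
We take $b_1=\lambda/2$, $b_{2,3}=(\lambda+1\pm ik)/2$ and $\beta=\lambda/2+1/4$, so that $1+3\beta-b_1-b_2-b_3=3/4$. The result is
\begin{equation}\label{Dasym}
D=1-\frac{i\pi mC_k\sinh\theta\cosh\theta}{\sqrt n}\,\frac{\cot\frac{\pi\lambda}2-1}{\cos^2\frac{\pi\lambda}2+\sinh^2\theta}+O(1/n)~,\qquad
C_k=\frac{\Gamma(\frac34)^2}{2\sqrt\pi\,|\Gamma(\frac34+\frac{ik}2)|^2\cosh\theta}~.
\end{equation}

In particular, $F$ and $F_0$ have the same winding number around each disc. We now examine the four kinds of center $\lambda_*$.

(i) For $\lambda_*=-2n\pm ik$, both functions are holomorphic in the disc and $F_0$ has no zeros. Hence $F$ has none.

(ii) For $\lambda_*=-2n-1$, the function $F_0$ has two poles and no zeros. By (\ref{holo}), $F$ has at most two poles counted with multiplicity, so it has no zeros.

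(iii) For $\lambda_*=-2n-1\mp ik$, the function $F$ is holomorphic and $F_0$ has a simple zero at the center. Hence $(\lambda-\lambda_*)D$ is holomorphic and has the same zeros as $F$.

(iv) For $\lambda_*=-2n$, the function $(\nu+n)F$ is holomorphic by (\ref{holo}), and $(\nu+n)F_0/(\lambda-\lambda_*)$ is holomorphic and nonzero. Again $(\lambda-\lambda_*)D$ is holomorphic. Its zeros are those of $F$, except possibly for the real point where $\nu=-n$.

In cases (iii) and (iv) we multiply (\ref{Dasym}) by $\lambda-\lambda_*$. By the maximum principle, the error remains $O(1/n)$ inside the disc. Rouch\'e's theorem then gives exactly one zero. Its displacement from $\lambda_*$ is minus the residue of the $n^{-1/2}$ term, up to $O(1/n)$. This displacement is $mC_k(\pm1-i\tanh\theta)/\sqrt n$ in case (iii) and $2imC_k\tanh\theta/\sqrt n$ in case (iv). In both cases the zero is off the real $\lambda$ axis, so the Gamma functions in (\ref{holo}) are finite and it is a mode. Using $\omega=i(\lambda-\mu)/2$ we obtain
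\begin{eqnarray}
\omega_n^\pm&=&\pm\frac k2-i\Big(n+\frac12\Big)+\frac{mC_k}{2\sqrt n}\,(\tanh\theta\pm i)+O(1/n)~,\label{towerpm}\\
\omega_n^0&=&-in-\frac{mC_k}{\sqrt n}\tanh\theta+O(1/n)~.\label{tower0}
\end{eqnarray}
By (\ref{holo}), any bounded part of the region $|\lambda|\geq m$ contains finitely many zeros. Therefore, for every $m>0$ and $\kappa\neq0$, all but finitely many QNMs are simple and belong to one of these three towers. The third tower has no counterpart in (\ref{old}), because at $m=0$ the poles of $\Gamma(\nu+1)$ in (\ref{main}) cancel the zeros of $1/\Gamma(\frac\lambda2+1)$.

\subsubsection{Light fermions}

The arguments (iii) and (iv) also apply to a fixed disc when $m\to0$, since then $E=O(m)$ and $\mu=O(m^2)$ on its boundary. Up to $O(m^2)$, the displacement of the zero is minus the residue at $\lambda_*$ of
\[
-\frac{ikm}4\sum_{j\ \rm odd}\frac{g(j)\,g(p-1)\,g(p+ik)\,g(p-ik)}{p}~,
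\]
to which finitely many terms contribute. At $\lambda_*=-1\mp ik$ only $j=1$ does. At $\lambda_*=-2$ only $j=1$ and $j=3$ do, and we use $|g(1+ik)|^2=(2/k)\tanh\theta=(1+k^{-2})|g(-1+ik)|^2$. The lowest members of the three towers are then
\begin{eqnarray}
\omega_0^\pm&=&\pm\frac k2-\frac i2\mp\frac{im}4\,g(-1\mp ik)\,g(\mp2ik)+O(m^2)~,\\
\omega_1^0&=&-i-\frac{m\tanh\theta}{4(1+k^2)}+O(m^2)~.
\end{eqnarray}
So the degeneracy between $\kappa$ and $-\kappa$ is lifted at first order in the mass. Moreover, for a light fermion the first mode of the new tower is less damped than the first overtones of (\ref{old}).

\subsubsection{Quasibound states}

We now fix $m>0$ and let $k\to+\infty$. We first show that $F$ has a zero near the threshold $\lambda=im$, then locate it, and finally compute its width.

\paragraph*{Existence.} For $\lambda$ near $\pm im$, the product $k\,g(p+ik)g(p-ik)$ is bounded uniformly in $j$ by (\ref{gbound}), and it tends to 2 for each $j$. Thus $|\epsilon_j|\leq Cj^{-2}$ and
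\[
\epsilon_j\to-\frac{im}4\,g(j)\,g(j+2\nu)\,g(p+1)\,g(p-1)~.
\]
By dominated convergence we may pass to the limit in (\ref{D}). The limiting recurrence (\ref{cont}) has the solution
\begin{equation}
c_j=\frac{g(2\nu+1)}{g(\lambda+1)}\times
\begin{cases}g(p+1)/g(j+2\nu+1)~,& j\text{ even}~,\\[2pt] -(im/\lambda)\,g(p+1)/g(j+1)~,& j\text{ odd}~.\end{cases}
\end{equation}
Indeed, by (\ref{g}), both $1-c_{j-2}/c_j$ and $\epsilon_jc_{j-1}/c_j$ equal $-\mu/[(p-1)(j+2\nu)]$ for even $j$ and $\lambda/[(p-1)j]$ for odd $j$. Therefore $D\to(1-im/\lambda)\,g(2\nu+1)/g(\lambda+1)$. Applying Stirling's formula to $F_0$, we get
\begin{equation}\label{largek}
F=\frac{e^{\pi k/2}}{2\pi}\Big(\frac k2\Big)^{-\lambda}\left[\Gamma(s+\tfrac12)\,\Gamma(\nu+\tfrac12)\Big(1-\frac{im}\lambda\Big)+o(1)\right]
\end{equation}
uniformly near $\lambda=\pm im$.

Put $\lambda=ime^{-i\alpha}$, so that $\omega=-m\cos\alpha$ and $\nu=m\sin\alpha$, and write $\Phi(\alpha)=F(\lambda)$. By Hurwitz's theorem, for large $k$ the function $\Phi$ has exactly one zero $\alpha_k$ in a fixed small disc around the origin, and $\alpha_k\to0$. By (\ref{stable}), $\alpha_k\neq0$. Writing $\Phi=(\alpha-\alpha_k)U$, we read from (\ref{largek}) that near the origin
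\begin{equation}\label{U}
\frac{U'}U=O(\ln k)~,\qquad |U(0)|^2=\frac{e^{\pi k}}{4\cosh\pi m}\,(1+o(1))~.
\end{equation}

\paragraph*{Position.} We compute $\Phi'(0)/\Phi(0)$ from $\psi^H$ at $\omega=-m$. The combinations $P=\psi_1+i\psi_2$ and $Q=i\psi_1+\psi_2$ obey
\begin{equation}
\partial_xP=WP+(m+M)Q~,\qquad \partial_xQ=-WQ-(m-M)P~.
\end{equation}
Since $\im(\bar PQ)=\mathcal F=1$, neither of them vanishes, and $h=Q/P$ satisfies
\begin{equation}\label{ric}
\partial_xh=-2Wh-(m-M)-(m+M)h^2~.
\end{equation}

First, $|h(0)|\leq1$ for large $k$. To see this, let $x_0<0$ be the point where $W=4m$. Because $\int_{-\infty}^{x_0}(M+W)dx\leq9m$, the norm $|\psi^H(x_0)|$ is bounded independently of $k$. On $[x_0,0]$ we have $\partial_x|h|\leq-2W+2m<0$ wherever $|h|=1$. So $|h(0)|>1$ would force $|P|<|Q|$ on the whole interval, and then $\partial_x\ln|Q|\leq-3W/4$. As $\int_{x_0}^0W\,dx\geq\pi k/4-8m$, both $P(0)$ and $Q(0)$ would be exponentially small. This contradicts $\im(\bar PQ)=1$.

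Second, on $0\leq x\leq x_1=3\ln k$ we write (\ref{ric}) as
\begin{equation}\label{hint}
h(x)=K(0,x)h(0)-\int_0^xK(\xi,x)(m-M)\,d\xi~,\qquad K(\xi,x)=\exp\Big(-\int_\xi^x[2W+(m+M)h]\,dx'\Big)~.
\end{equation}
Here $u\leq u_0=1/\sqrt2$, and
\[
W\,dx=-\frac{k\,du}{\sqrt f}~,\qquad (m-M)\,dx=-\frac{m\,u\,du}{f(1+\sqrt f)}~.
\]
As long as $I(x)=2m\int_0^x|h|\,d\xi\leq1$, Eq.~(\ref{hint}) implies
\[
|h|\leq e\left[e^{-2k(u_0-u)}+\frac{mu}k+\frac m{2k^2}\right]~.
\]
Integrating this bound gives $I=O(1/k)$, so by continuity it holds up to $x_1$. Hence $K(\xi,x_1)=e^{-2k\arcsin u(\xi)}(1+O(1/k))$, and
\begin{equation}
h(x_1)=-\frac m2\int_0^\infty ue^{-2ku}du\ \big(1+O(1/k)\big)=-\frac m{8k^2}\big(1+O(1/k)\big)~.
\end{equation}

Third, for $x\geq x_1$ the function $\tau=1/h$ obeys $\partial_x\tau-2m=2W\tau+(m-M)(\tau^2-1)$, with $W\leq k^{-2}e^{-(x-x_1)}$ and $m-M\leq mk^{-6}e^{-2(x-x_1)}$. As long as $|\tau|\leq 2|\tau(x_1)|+2m(x-x_1)$, the modulus of the right-hand side has integral $O(1)$. This bound on $\tau$ therefore persists for all $x\geq x_1$, and
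\begin{equation}
\tau_\infty=\lim_{x\to\infty}(\tau-2mx)=-\frac{8k^2}m+O(k)~.
\end{equation}

By (\ref{jost}), $\psi^\infty$ has $(P,Q)\simeq e^{-\nu x}\big(i(1+e^{i\alpha}),\,1-e^{i\alpha}\big)$ at large $x$. The solution $\psi^H$ is even in $\alpha$, and at $\alpha=0$ it grows at most linearly in $x$. Evaluating $2\Phi=P^HQ^\infty-Q^HP^\infty$ and its $\alpha$ derivative as $x\to\infty$ gives $2\Phi(0)=-2iQ^H(\infty)$ and $2\Phi'(0)=(1-i\tau_\infty)Q^H(\infty)$. Thus $\Phi'(0)/\Phi(0)=(\tau_\infty+i)/2$. By (\ref{U}) this ratio also equals $-1/\alpha_k+O(\ln k)$, so
\begin{equation}\label{alpha}
\alpha_k=\frac m{4k^2}\big(1+O(1/k)\big)~.
\end{equation}
In particular $\re\nu>0$, and the mode decays at infinity.

\paragraph*{Width.} The imaginary part of $\alpha_k$ is far smaller than the error in (\ref{alpha}), but an exact identity determines it. The map $\psi\to\sigma^1\bar\psi$ takes solutions of (\ref{system}) with parameter $s$ to solutions with parameter $-\bar s$. It exchanges $\psi^H$ with the other Frobenius solution at the horizon, $\chi\simeq e^{-sx}(0,1)^T$, and it sends $\psi^\infty(\lambda)$ to $-(m/\bar\lambda)\psi^\infty(\bar\mu)$. With the notation $\bar F(\lambda)=\overline{F(\bar\lambda)}$, it follows that
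\[
\psi^\infty(\lambda)=F(\lambda)\,\chi-\frac m\lambda\,\bar F(\mu)\,\psi^H~.
\]
The solutions $\psi^\infty(\lambda)$ and $\psi^\infty(-\mu)$ have the same $s$ and opposite $\nu$, and by (\ref{jost}) their Wronskian is $-2\nu/m$. Computing it in the basis $\psi^H,\chi$ gives
\begin{equation}\label{unit}
\lambda\,F(\lambda)\bar F(-\lambda)+\mu\,F(-\mu)\bar F(\mu)=2\nu~.
\end{equation}
At $\alpha=\alpha_k$ the first term vanishes, leaving $\Phi(-\alpha_k)\overline{\Phi(\bar\alpha_k)}=2ie^{-i\alpha_k}\sin\alpha_k$. Substituting $\Phi=(\alpha-\alpha_k)U$ and using (\ref{U}) and (\ref{alpha}), we find
\begin{equation}
\im\alpha_k=-\frac{e^{-i\alpha_k}\sin\alpha_k}{2\alpha_k\,U(-\alpha_k)\,\overline{U(\bar\alpha_k)}}=-2\cosh(\pi m)\,e^{-\pi k}\,(1+o(1))~.
\end{equation}
Negative $k$ follows by complex conjugation. We conclude that for every $m>0$ and every sufficiently large $|k|=|\kappa|/r_+$ there is a quasibound state with
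\begin{equation}\label{bound}
\boxed{\;\re\omega=-\operatorname{sgn}(k)\left[m-\frac{m^3}{32k^4}+O(|k|^{-5})\right]~,\qquad
\im\omega=-\frac{m^2\cosh\pi m}{2k^2}\,e^{-\pi|k|}\,(1+o(1))\;}
\end{equation}

The binding is an effect of spin. The geodesic potential $(1-u^2)(m^2+k^2u^2)$ is concave in $u^2$, so it has no well. A massive scalar has no such states either. Its quantization condition \cite{CV} can be written as $\nu+s=-(2n+1)\pm\sqrt{1/4-k^2}$, with $\nu^2=m^2+1/4-\omega^2$, and this forces $\re\nu<0$. For the fermion, (\ref{largek}) shows that a given sign of $\kappa$ binds at only one of the two thresholds, as expected of a spin-orbit coupling.

\subsection{Area spectrum}

The conjectures of Hod \cite{Hod} and Kunstatter \cite{Kunstatter}, as modified by Maggiore \cite{Maggiore}, take as input the limiting spacing $\omega_t$ between successive damping rates. The first sets $\Delta\mathcal M=\hbar\omega_t$, and the second quantizes $\int d\mathcal M/\omega_t$ in units of $\hbar$. When $\omega_t$ does not depend on $r_+$, both give $\Delta\mathcal A=2\pi\hbar\,\omega_t$.

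By (\ref{towerpm}) and (\ref{tower0}), each tower taken separately has $\omega_t=1$. With this reading, the value $\Delta\mathcal A=2\pi\hbar$ of \cite{Fernando,GVV} extends to fermions of any mass. However, the damping rates of the whole massive spectrum approach both the integers and the half-odd integers, as is also seen exactly in (\ref{swave}). Taking $\omega_t$ to be the distance between these levels gives $\Delta\mathcal A=\pi\hbar$ for every $m>0$, against $2\pi\hbar$ for $m=0$. Thus the independence of the probe suggested in \cite{GVV} survives only if the conjectures are applied to one tower at a time.

\subsection{Absorption cross section}

Let $\omega>m$, and put $q=\sqrt{\omega^2-m^2}$ and $\Lambda=(\omega+q)/2$. Then $\nu=-iq$ and $\lambda=-2i\Lambda$. Taking Wronskians, we decompose the ingoing solution into incident and reflected waves,
\begin{equation}
\psi^H=\frac m{2\nu}\left[F(\lambda)\,\psi^\infty(-\mu)-F(-\mu)\,\psi^\infty(\lambda)\right]~.
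\end{equation}
The fluxes of $\psi^H$, $\psi^\infty(-\mu)$ and $\psi^\infty(\lambda)$ are $1$, $2q/(\omega-q)$ and $-2q/(\omega+q)$, respectively. The transmission and reflection coefficients are therefore
\begin{equation}
T=\frac{2q}{(\omega+q)|F(\lambda)|^2}~,\qquad R=\frac{(\omega-q)|F(-\mu)|^2}{(\omega+q)|F(\lambda)|^2}~,
\end{equation}
and (\ref{unit}) is the statement $R+T=1$. The moduli of all the Gamma functions in (\ref{main}) are now elementary, which gives
\begin{equation}\label{T}
T=\frac{\cosh(\pi\omega)\,\sinh(\pi q)\,\coth(\pi\Lambda)}{\left[\cosh^2(\pi\Lambda)+\sinh^2\theta\right]|D|^2}~,\qquad \sigma_{abs}=\frac Tq~.
\end{equation}
For $m=0$ this reduces to the partial absorption cross section of \cite{GVV}. At high frequency $D\to1$, so $T\to1$ and $\sigma_{abs}\to0$.

At the threshold $\omega\to m$, Eq.~(\ref{stable}) shows that $T$ vanishes linearly in $q$, whereas the massless coefficient stays nonzero as $\omega\to0$. The cross section has the finite limit $2/(m|F(-im)|^2)$. From (\ref{largek}), (\ref{U}) and (\ref{alpha}) we obtain
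\begin{equation}
\sigma_{abs}\big|_{\omega=m}\sim\frac{2\cosh\pi m}{m}\,e^{-\pi|k|}\times
\begin{cases}1~,&k\to+\infty~,\\[2pt] 64k^4/m^2~,&k\to-\infty~.\end{cases}
\end{equation}
The quasibound state just below threshold thus strongly enhances the absorption of slow fermions with one sign of the angular momentum.

\section{Final Remarks}

We have obtained the exact quantization condition (\ref{main}) for a Dirac field of any mass and angular momentum on static and rotating $z=0$ Lifshitz black holes, and we have proved mode stability for all of them. The spectrum of \cite{GVV} is the case $m=a=0$. In the static background we also found the exact greybody factor, and showed that the massless spectrum is not representative. An arbitrarily small mass creates a third tower of QNMs, together with quasibound states whose lifetimes grow exponentially with the angular momentum.

The scope of these results is as follows. For $m\kappa\neq0$ the frequencies are zeros of a convergent series, and our explicit expressions for them are asymptotic in one parameter with the others fixed. The statements on the area spectrum rest on the conjectures quoted. Finally, although (\ref{main}) and (\ref{stable}) hold with rotation, we have carried out the asymptotic analysis of the massive spectrum only for $a=0$. For $a\neq0$ the parameter $k$ grows with the overtone number, and it would be interesting to follow the third tower in that case.

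\begin{thebibliography}{99}
\bibitem{DJT} S. Deser, R. Jackiw and S. Templeton, Annals Phys. {\bf 140}, 372 (1982).
\bibitem{OTT} J. Oliva, D. Tempo and R. Troncoso, Int. J. Mod. Phys. A {\bf 24}, 1588 (2009), arXiv:0905.1510.
\bibitem{CV} M. Catal\'an and Y. V\'asquez, arXiv:1407.6394.
\bibitem{KLM} S. Kachru, X. Liu and M. Mulligan, Phys. Rev. D {\bf 78}, 106005 (2008).
\bibitem{KZrev} R. A. Konoplya and A. Zhidenko, Rev. Mod. Phys. {\bf 83}, 793 (2011).
\bibitem{GVV} P. A. Gonz\'alez, Y. V\'asquez and R. N. Villalobos, Eur. Phys. J. C {\bf 77}, 579 (2017), arXiv:1704.00413.
\bibitem{Fernando} S. Fernando (2015), area and entropy spectrum of this black hole from conformally coupled scalar modes, as quoted in \cite{GVV}.
\bibitem{NR} F. Naderi and A. Rezaei-Aghdam, arXiv:2410.19658.
\bibitem{CCGV} M. Catal\'an, E. Cisternas, P. A. Gonz\'alez and Y. V\'asquez, arXiv:1312.6451.
\bibitem{LO} A. L\'opez-Ortega, arXiv:1407.0966.
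\bibitem{GV} P. A. Gonz\'alez and Y. V\'asquez, arXiv:1404.5371.
\bibitem{COP} B. Cuadros-Melgar, J. de Oliveira and C. E. Pellicer, Phys. Rev. D {\bf 85}, 024014 (2012).
\bibitem{KZ} R. A. Konoplya and A. Zhidenko, arXiv:1712.06667.
\bibitem{Lasenby} A. Lasenby, C. Doran, J. Pritchard, A. Caceres and S. Dolan, arXiv:gr-qc/0209090.
\bibitem{DD} S. R. Dolan and D. Dempsey, arXiv:1504.03190.
\bibitem{Nollert} H.-P. Nollert, Phys. Rev. D {\bf 47}, 5253 (1993).
\bibitem{LX} X.-L. Liu and Z.-Q. Xiao, arXiv:2612.15961.
\bibitem{SS} R. Sch\"afke and D. Schmidt, SIAM J. Math. Anal. {\bf 11}, 848 (1980).
\bibitem{LN} O. Lisovyy and A. Naidiuk, arXiv:2208.01604.
\bibitem{Leaver} E. W. Leaver, Proc. R. Soc. Lond. A {\bf 402}, 285 (1985).
\bibitem{MTZ} C. Mart\'inez, C. Teitelboim and J. Zanelli, Phys. Rev. D {\bf 61}, 104013 (2000).
\bibitem{Slater} J. Dougall, Proc. Edinburgh Math. Soc. {\bf 25}, 114 (1907); L. J. Slater, {\it Generalized Hypergeometric Functions} (Cambridge University Press, 1966), Sec.~6.1.
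\bibitem{Hod} S. Hod, Phys. Rev. Lett. {\bf 81}, 4293 (1998).
\bibitem{Kunstatter} G. Kunstatter, Phys. Rev. Lett. {\bf 90}, 161301 (2003).
\bibitem{Maggiore} M. Maggiore, Phys. Rev. Lett. {\bf 100}, 141301 (2008).
\end{thebibliography}

\end{document}
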